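\documentclass[10pt]{IEEEtran}
\onecolumn
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{note}{Note}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\mmse}{mmse}

\title{Network Compression: Sharp Worst-Case Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the transmission of distributed memoryless sources over a memoryless network under quadratic distortion. Asnani, Shomorony, Avestimehr and Weissman proved that Gaussian sources and Gaussian additive noise are the worst cases for a given covariance. We strengthen these results in three ways. (a) A network that delivers Gaussian sources with given distortions is at least as good, for every source, as a single-hop Gaussian network that attains those distortions without coding. For nonsingular covariance, nothing more can be guaranteed. (b) Among all memoryless networks, linear or not, with given second-order statistics under Gaussian inputs, the linear Gaussian network is the worst. (c) For every noise vector of finite variance, we determine exactly which Gaussian noises it is at least as good as in all networks with a given received signal level. For a scalar noise $Z$ of finite differential entropy and received power $P$, the threshold variance is $1/J(Z+S)-P$, where $S\sim\N(0,P)$ and $J$ is Fisher information. The threshold is below the variance of $Z$ unless $Z$ is Gaussian, but it can exceed the entropy power of $Z$. Results (b) and (c) also hold for capacity regions.
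\end{abstract}

\section{Introduction}

A code designed for a Gaussian model is useful beyond that model only if its performance can be transferred to other sources and channels. For a single link this is classical. Gaussian noise minimizes capacity among noises of a given variance \cite{Shannon}, and a Gaussian codebook with nearest-neighbor decoding retains its rate under other noises \cite{Lapidoth}.

For networks, where the optimal performance is usually unknown, the comparison has to be made by converting codes. Shomorony and Avestimehr \cite{SA} did this for the capacity regions of additive-noise networks. Asnani, Shomorony, Avestimehr and Weissman \cite{ASAW} treated joint source-channel coding. They showed that the distortion region of an arbitrary memoryless network is smallest for Gaussian sources, and that the distortion region of an additive-noise network is smallest for Gaussian noise, the covariance being fixed in each case. To our knowledge these are the strongest comparisons available for general networks. They use only second moments, so they promise no gain from non-Gaussianity.

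More is known for a single link. The entropy power inequality allows the noise variance to be replaced by the entropy power $e^{2h(Z)}/2\pi e$ \cite{Shannon}. A nonlinear channel supports the rate of its linear Gaussian fit \cite{Bussgang,HH}, and the best output processing for this purpose is the conditional mean \cite{Zhang}. The error of a random spherical source code behaves like Gaussian noise, which a nonlinear estimator can partly remove \cite{KR}. These facts lead to three questions.
\begin{itemize}
\item \textbf{Question 1}: A network is known only to deliver Gaussian sources with certain distortions. Exactly what does it guarantee for another source?
\item \textbf{Question 2}: Does the worst-case property of Gaussian networks depend on the competing networks being linear with additive noise?
\item \textbf{Question 3}: Exactly which Gaussian noises are no better than a given noise in every network? In particular, can variance be replaced by entropy power?
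\end{itemize}

We answer all three. The answer to Question 1 is an exact reduction to single-hop Gaussian networks, together with an explicit improved distortion tuple. The answer to Question 2 is that neither linearity nor additivity is needed. The answer to Question 3 is a single-letter necessary and sufficient condition, valid for correlated noises and with no density assumption. It shows that entropy power does not suffice.

The direct parts follow the plan of \cite{SA,ASAW}: all nodes apply a common orthogonal transform, and many copies of a Gaussian code run in parallel. We use a uniformly random rotation in place of the Fourier transform. It makes the physical inputs look Gaussian and turns everything uncorrelated with them into Gaussian noise. Rotational symmetry in source coding goes back to Sakrison \cite{Sakrison}. Our coupling is a multiterminal relative of that of Kipnis and Reeves \cite{KR}, and conditioning on the action of a random rotation is standard in the analysis of message passing \cite{RSF}. Viewing a code as a channel is the device of Tian, Chen, Diggavi and Shamai \cite{TCDS}.

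The converse builds a network in which every good code is nearly linear. It uses a stable form of the maximal correlation argument of Witsenhausen \cite{Wits}, which Lapidoth and Tinguely \cite{LT} applied to the multiple-access channel, and the I-MMSE relation \cite{GSV}. Wydaeghe \cite{Wyd} uses different Gaussian networks that enforce subspace constraints on codes to prove an uncomputability theorem.

Section \ref{sec:problem} states the results and Section \ref{sec:tools} collects the tools. Sections \ref{sec:source}, \ref{sec:network} and \ref{sec:noise} prove the three theorems, and Section \ref{sec:conclusion} concludes.

\section{Problem Formulation and Main Results}
\label{sec:problem}

Logarithms are natural. A block of vectors is a matrix whose rows are indexed by time, and $\|\cdot\|$ is the Euclidean or Frobenius norm. We write $\gamma_K=\N(0,K)$. The letters $\xi,\xi',\xi_m$ denote fresh standard Gaussian variables or blocks. We set $h(Z)=-\infty$ if $Z$ has no density, and $J(Y)=\int (p')^2/p$ if $Y$ has density $p$. All sources and additive noises are i.i.d.\ over time, with zero mean and finite variance.

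\begin{definition}
A $(k,N)$-memoryless network is a Markov kernel $W$ from inputs $U\in\R^N$ to outputs $Y\in\R^N$, with $2k$ distinct nodes $s_1,\dots,s_k,d_1,\dots,d_k$. The source $(X_1,\dots,X_k)$ has law $\mu$. In a scheme of block length $n$, the input of a node at time $t$ is a measurable function of its earlier outputs and, for $s_m$, of the block $X_m^n$. Node $d_m$ computes $\hat X_m^n$ from its $n$ outputs. The \emph{distortions} of the scheme are $\frac1n\E\|X_m^n-\hat X_m^n\|^2$, and its \emph{input matrix} is $\frac1n\sum_t\E\,U[t]U[t]^T$.
\end{definition}

\begin{definition}
For $\Sigma\succ0$, the region $\D(W,\mu,\Sigma)$ is the closure of the set of tuples that bound from above the distortions of some scheme with input matrix $\preceq\Sigma$. The capacity region $\C(W,\Sigma)$ is defined under the same input constraint, for independent uniform messages from $s_m$ to $d_m$ and vanishing average error probability.
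\end{definition}

The model of \cite{ASAW} has no input constraint. Its region is the closure of $\bigcup_\Sigma\D(W,\mu,\Sigma)$, by Lemma \ref{lem:regular}(a) below.

\begin{definition}
Fix a $k\times k$ matrix $K\succeq0$. Let $A$ have rows $a_1^T,\dots,a_k^T$ and let $\sigma\in[0,\infty)^k$. Then $\D_{A,\sigma}(\mu)$ is the distortion region of the single-hop network
\[
Y_{d_m}=a_m^TU+\sigma_m\xi_m,\qquad U=(U_{s_1},\dots,U_{s_k}),
\]
in which the source nodes receive nothing and the input matrix of $U$ is $\preceq K$. The pair $(A,\sigma)$ is \emph{matched} to $D$ if
$(e_m-a_m)^TK(e_m-a_m)+\sigma_m^2\le D_m$ for all $m$, where $e_m$ is the $m$th unit vector.
\end{definition}

A matched network thus attains $D$ without coding for every source of covariance $K$.

\begin{theorem}[Main Result 1: Exact guarantee for an arbitrary source]
\label{thm:source}
Let $D\in\D(W,\gamma_K,\Sigma)$. There is a pair $(A,\sigma)$ matched to $D$ such that
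\begin{equation}\label{eq:source}
\D_{A,\sigma}(\mu)\subseteq\D(W,\mu,\Sigma)\quad\text{for every source law }\mu .
\end{equation}
In particular, if $X\sim\mu$ has covariance $K$, then $\D(W,\mu,\Sigma)$ contains the tuple
\begin{equation}\label{eq:denoise}
D'_m=\E\Var\big(X_m\,\big|\,a_m^TX+\sigma_m\xi\big)\le D_m .
\end{equation}
The same holds without an input constraint on $W$. If $K\succ0$, the guarantee is exact:
\begin{equation}\label{eq:exact}
\bigcap_{(W,\Sigma):\,D\in\D(W,\gamma_K,\Sigma)}\D(W,\mu,\Sigma)
=\bigcap_{(A,\sigma)\text{ matched to }D}\D_{A,\sigma}(\mu).
\end{equation}
\end{theorem}

\begin{note}
Theorem 1 of \cite{ASAW} asserts that $D$ itself is achievable. The inequality in \eqref{eq:denoise} is strict whenever the conditional mean is nonlinear. For example, let $X_1=\dots=X_k=X$ have unit variance and let $0<D_m<1$. Matching forces a signal-to-noise ratio of at least $\beta_m=1/D_m-1$, so every network attains $\E\Var(X\mid\sqrt{\beta_m}X+\xi)$ at all destinations simultaneously. This is less than $D_m$ for every non-Gaussian $X$ \cite{GWSV}. For $X=\pm1$ it equals $e^{-\beta_m/2}\,\E\,\mathrm{sech}(\sqrt{\beta_m}\xi)\le e^{-\beta_m/2}$.
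\end{note}

An \emph{additive-noise network} has $Y=HU+Z$, with $Z$ independent of $U$. We denote it by $\G_{H,K}$ when $Z\sim\gamma_K$. The matrix $K$ may be singular.

\begin{theorem}[Main Result 2: Worst-case network]
\label{thm:network}
Let $W$ be any memoryless network and let $\Sigma\succ0$. Suppose that the input $U\sim\gamma_\Sigma$ produces an output $Y$ with $\E\|Y\|^2<\infty$. Let $H=\E[YU^T]\Sigma^{-1}$ and $K\succeq\Cov(Y-HU)$. Then
\[
\D(\G_{H,K},\mu,\Sigma)\subseteq\D(W,\mu,\Sigma)\ \text{ for every }\mu,
\qquad \C(\G_{H,K},\Sigma)\subseteq\C(W,\Sigma).
\]
\end{theorem}

This covers, for instance, quantized receivers, nonlinear amplifiers and signal-dependent noise, in networks with arbitrary relaying and feedback.

\begin{definition}
Let $\Lambda\succ0$ be an $r\times r$ matrix. A \emph{host of level $\Lambda$} is an additive-noise network of any size, with $r$ designated nodes and an input constraint $\Sigma\succ0$, such that the submatrix of $H\Sigma H^T$ on the designated nodes is $\preceq\Lambda$. The noise at the other nodes is Gaussian and independent of the noise at the designated nodes. We write $W_Z$ for the host when the designated nodes have noise $Z$, and $W_K$ when they have noise of law $\gamma_K$.
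\end{definition}

\begin{theorem}[Main Result 3: Exact comparison of noises]
\label{thm:noise}
Let $Z$ be a noise vector in $\R^r$, let $\Lambda\succ0$ and $K\succeq0$, and let $S\sim\gamma_\Lambda$ be independent of $Z$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\D(W_K,\mu,\Sigma)\subseteq\D(W_Z,\mu,\Sigma)$ for every host of level $\Lambda$ and every $\mu$.
\item[(ii)] $\C(W_K,\Sigma)\subseteq\C(W_Z,\Sigma)$ for every host of level $\Lambda$.
\item[(iii)] There are square-integrable $V_1,\dots,V_r$ with
\[
\E[V_iS_i]=\Lambda_{ii}\ \text{ for all } i,\qquad \Cov(V-S)\preceq K,
\]
where $V_i$ is a function of $S_i+Z_i$ if $h(Z_i)>-\infty$, and a function of $(S_i,Z_i)$ otherwise.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:threshold}
For a scalar noise $Z$ and $P>0$, let
\[
\nu^*(Z,P)=\frac1{J(Z+\sqrt P\,\xi)}-P\quad\text{if }h(Z)>-\infty,\qquad \nu^*(Z,P)=0\quad\text{otherwise}.
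\]
If $Z_1,\dots,Z_r$ are independent, $\Lambda=\diag(P_i)$ and $K=\diag(\nu_i)$, then (i) and (ii) hold if and only if $\nu_i\ge\nu^*(Z_i,P_i)$ for all $i$. Moreover, $\nu^*(Z,P)<\Var Z$ for every non-Gaussian $Z$. If $h(Z)>-\infty$, then $\nu^*(Z,P)\to\Var Z$ as $P\to\infty$.
\end{corollary}

\begin{note}
Theorem 2 of \cite{ASAW} is the choice $V=S+Z$ in (iii). Corollary \ref{cor:threshold} shows that a power-constrained network with independent non-Gaussian noises always does as well as a Gaussian network with \emph{strictly smaller} noise variances. It also shows that variance cannot be replaced by entropy power. Indeed, a non-Gaussian $Z$ of finite entropy has $e^{2h(Z)}/2\pi e<\nu^*(Z,P)$ for large $P$.
\end{note}

\section{Overview of Proof Ingredients}
\label{sec:tools}

The lemmas of this section are proved in the appendices. The first converts an arbitrary channel into its linear Gaussian fit. We write $[Y]_\kappa$ for $Y$ with its entries clipped to $[-\kappa,\kappa]$, and $o_P(\sqrt b)$ for a matrix whose norm divided by $\sqrt b$ tends to zero in probability.

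\begin{lemma}[Rotation Lemma]\label{lem:rotation}
Let $\Phi$ be a kernel from $\R^{n\times p}$ to $\R^{n\times q}$. Let $U^\circ$ have $n$ independent rows of law $\gamma_\Sigma$, where $\Sigma\succeq0$, and let $Y^\circ$ be the resulting output. Suppose that $E^\circ=Y^\circ-U^\circ H^T$ is square-integrable, with $\E\,U^{\circ T}E^\circ=0$ and $\E\,E^{\circ T}E^\circ=nK$.

For $b=n,2n,\dots$, let $\tilde U$ be a $b\times p$ matrix, measurable with respect to a $\sigma$-field $\F_b$, whose rows lie in the range of $\Sigma$. Suppose that $\tilde U^T\tilde U/b\to\Sigma$ in probability. Let $O$ be a uniform $b\times b$ orthogonal matrix independent of $\F_b$. Feed $O^T\tilde U$, in groups of $n$ rows, to fresh independent uses of $\Phi$, and let $Y$ be the output. Then:
\begin{enumerate}
\item[(a)] The groups have a common law, which converges in total variation to that of $U^\circ$.
\item[(b)] There are deterministic levels $\kappa_b$ and, on an extension of the probability space, matrices $Z'$ independent of $\F_b$ with i.i.d.\ rows of law $\gamma_K$, such that
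$O[Y]_{\kappa_b}=\tilde UH^T+Z'+o_P(\sqrt b)$.
\end{enumerate}
\end{lemma}

The rotations are randomness shared by all nodes. The next lemma removes it, together with any small excess in the input matrix.

\begin{lemma}[Slack Lemma]\label{lem:slack}
Let $\Sigma\succ0$ and $\ep>0$. A scheme with common randomness, distortions at most $D_m$ and input matrix $\preceq\Sigma+\ep I$ can be converted into a deterministic scheme with input matrix $\preceq\Sigma$ and distortions at most $D_m+O(\ep)$. The constant depends only on $\Sigma$ and $\mu$.
\end{lemma}

The error in Lemma \ref{lem:rotation}(b) is harmless for Lipschitz codes. The following lemma plays the role of the bounded output and finite precision lemmas of \cite{ASAW}.

\begin{lemma}[Regularity Lemma]\label{lem:regular}
\hfill
\begin{enumerate}
\item[(a)] On any network, a scheme with finite distortions can be given bounded inputs and reconstructions, with an arbitrarily small change in its distortions and, if finite, in its input matrix.
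\item[(b)] Every point of $\D(\G_{H,K},\mu,\Sigma)$ can be approached by schemes with input matrix $\preceq\Sigma$ whose maps are all bounded and Lipschitz.
\item[(c)] If $(H_j,K_j)\to(H,K)$, then every point of $\D(\G_{H,K},\mu,\Sigma)$ is a limit of points of the regions $\D(\G_{H_j,K_j},\mu,\Sigma)$.
\end{enumerate}
\end{lemma}

Statements about capacity reduce to statements about distortion by the multiple-unicast separation theorem of \cite{TCDS}. We include a proof of the version needed here.

\begin{lemma}[Separation Lemma]\label{lem:separation}
A nonnegative tuple $R$ lies in $\C(W,\Sigma)$ if and only if $(e^{-2R_1},\dots,e^{-2R_k})\in\D(W,\gamma_I,\Sigma)$.
\end{lemma}

The last lemma drives the converse. Two separate encoders that combine correlated Gaussian sequences almost coherently must apply almost the same rotation. For a random $a\in\R^n$, write $\|a\|_n=(\E\|a\|^2/n)^{1/2}$.

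\begin{lemma}[Rigidity Lemma]\label{lem:rigid}
Let $X,X'\in\R^n$ consist of i.i.d.\ standard Gaussian pairs with correlation $\rho\in(0,1)$, and put $s^2=2+2\rho$. Let $U=f(X)$ and $U'=f'(X')$ satisfy $\|U\|_n,\|U'\|_n\le1$. Suppose that, for some $0<\delta\le1$,
\[
I(X+X';U+U'+\xi)\ge n\big(\tfrac12\log(1+s^2)-\delta\big).
\]
Then there is an orthogonal matrix $Q$ with $\|U-QX\|_n^2+\|U'-QX'\|_n^2\le C_\rho\sqrt\delta$, where $C_\rho$ depends only on $\rho$.
\end{lemma}

\section{Exact Guarantee for a Given Source}
\label{sec:source}

We regard the Gaussian code and the network together as one channel from sources to reconstructions. Lemma \ref{lem:rotation} turns this channel into a single-hop Gaussian network, on which any other code can be run.

\begin{proof}[Proof of Theorem \ref{thm:source}]
By Lemma \ref{lem:regular}(a), there are schemes for $\gamma_K$, indexed by $j$, with bounded inputs and reconstructions, distortions at most $D_m+1/j$, and input matrix $\preceq\Sigma+I/j$. In the unconstrained case, ignore all statements about the input matrix of $W$.

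Let $X^\circ$ and $\hat X^\circ$ be the $n_j\times k$ source and reconstruction blocks of scheme $j$. Choose $a_{m,j}$ in the range of $K$ to minimize $\|\hat X_m^\circ-X^\circ a_{m,j}\|_{n_j}$, and call the minimum $\sigma_{m,j}$. By orthogonality, the $m$th distortion equals
\[
(e_m-a_{m,j})^TK(e_m-a_{m,j})+\sigma_{m,j}^2 .
\]
The pairs $(A_j,\sigma_j)$ are therefore bounded. Along a subsequence they converge to a pair $(A,\sigma)$ matched to $D$.

Now fix $\mu$ and a scheme for the single-hop network $(A,\sigma)$, with finite distortions, block length $n'$ and source input matrix $K_0\preceq K$. Bounded Lipschitz functions are dense in $L^2$ of any law on $\R^{n'}$, so we may take its decoders to be bounded and Lipschitz. Its distortions then change arbitrarily little when $(A,\sigma)$ is replaced by $(A_j,\sigma_j)$ with $j$ large. Fix such a $j$.

Let $b$ be a multiple of $n'n_j$. Apply the single-hop encoders to $b/n'$ source blocks, obtaining a $b\times k$ matrix $U'$. Let $\Delta$ be a common random matrix with i.i.d.\ rows of law $\gamma_{K-K_0}$, and put $\tilde U=U'+\Delta$. The rows of $\tilde U$ lie in the range of $K$, and $\tilde U^T\tilde U/b\to K$ by the law of large numbers.

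Node $s_m$ computes column $m$ of $O^T\tilde U$ and uses it as its source in $b/n_j$ runs of scheme $j$. Node $d_m$ clips the resulting reconstruction at $\kappa_b$, multiplies it by $O$, and subtracts $\Delta a_{m,j}$. Apply Lemma \ref{lem:rotation}(b) to the kernel $X^\circ\mapsto\hat X^\circ$. It shows that $d_m$ obtains
\[
U'a_{m,j}+Z'_m+o_P(\sqrt b),
\]
where $Z'_m$ has i.i.d.\ $\N(0,\sigma_{m,j}^2)$ entries and is independent of the sources. Node $d_m$ then applies its bounded Lipschitz decoder. As $b\to\infty$, the distortions converge to those on the network $(A_j,\sigma_j)$. By Lemma \ref{lem:rotation}(a) and boundedness, the input matrix on $W$ converges to that of scheme $j$. Lemma \ref{lem:slack} now gives \eqref{eq:source}. In the unconstrained case only its derandomization step is needed.

Uncoded transmission with conditional-mean decoding gives \eqref{eq:denoise}. In \eqref{eq:exact}, the inclusion $\supseteq$ follows from \eqref{eq:source}. For $\subseteq$, note that when $K\succ0$ each matched network, with constraint $\diag(K,I)$, is one of the networks on the left.
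\end{proof}

\section{Worst Case Network for Given Second-Order Statistics}
\label{sec:network}

The fit $(H,K)$ is valid only at input covariance $\Sigma$, whereas a code with relaying may have a different covariance at every step. We therefore stagger copies of the code, so that each rotation mixes all of its steps.

\begin{proof}[Proof of Theorem \ref{thm:network}]
The nodes can subtract $\E Y$ and add a common random Gaussian vector of covariance $K-\Cov(Y-HU)$. By Lemma \ref{lem:slack}, we may thus assume that $Y-HU$ has second-moment matrix $K$. By Lemma \ref{lem:regular}(b), it suffices to reproduce the distortions of a bounded Lipschitz scheme for $\G_{H,K}$. Let $n$ be its block length and $\Sigma_t=\E\,U[t]U[t]^T$, so that $\frac1n\sum_t\Sigma_t\preceq\Sigma$.

Take $L$ cohorts, each consisting of $m$ copies of the scheme working on separate source blocks. Use $L+n-1$ rounds, each of $b=nm$ channel uses. Cohort $c$ performs step $t$ in round $c+t-1$. In round $\ell$, form a $b\times N$ matrix $U'_\ell$ whose $t$th group of $m$ rows holds the inputs of the cohort performing step $t$, or zeros if there is none. Let $T_\ell$ be the set of steps performed in that round. Let $\Delta_\ell$ be a fresh common random matrix with i.i.d.\ centered Gaussian rows of covariance
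\[
\Sigma-\frac1n\sum_{t\in T_\ell}\Sigma_t\succeq0 .
\]
With a fresh rotation $O_\ell$, the nodes transmit $O_\ell^T(U'_\ell+\Delta_\ell)$ and receive $Y_\ell$. They pass the rows of
\[
Y'_\ell=O_\ell[Y_\ell]_{\kappa_{b,\ell}}-\Delta_\ell H^T
\]
to the respective copies. Each node handles only its own column, and $U'_\ell$ depends only on the sources and on earlier rounds. This is therefore a valid scheme.

We couple it with an ideal system, in which the copies run independently on $\G_{H,K}$ with the same sources. We claim that, as $m\to\infty$, the matrices $U'_\ell$ and $Y'_\ell$ differ from their ideal counterparts by $o_P(\sqrt b)$.

Suppose this holds before round $\ell$. Since the encoders are Lipschitz, it holds for $U'_\ell$. The law of large numbers in the ideal system then gives
\[
(U'_\ell+\Delta_\ell)^T(U'_\ell+\Delta_\ell)/b\to\Sigma\quad\text{in probability}.
\]
Apply Lemma \ref{lem:rotation}(b) to the kernel $W$, with $\F_b$ generated by the sources, $\Delta_\ell$ and the past of both systems. It supplies the levels $\kappa_{b,\ell}$ and gives $Y'_\ell=U'_\ell H^T+Z'_\ell+o_P(\sqrt b)$, with $Z'_\ell$ independent of $\F_b$. Using $Z'_\ell$ as the noise of the ideal system completes the induction.

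Since the decoders are bounded and Lipschitz, the average distortions of the copies converge to the ideal ones. The unprocessed fraction $(n-1)/(L+n-1)$ of the source symbols is reconstructed by zero, at a cost that vanishes as $L\to\infty$. Rotations preserve Gram matrices and $U'_\ell$ has bounded entries, so the physical input matrix converges to $\Sigma$. Lemma \ref{lem:slack} gives the inclusion of distortion regions, and Lemma \ref{lem:separation} gives that of capacity regions.
\end{proof}

\section{Exact Comparison of Additive Noises}
\label{sec:noise}

By Lemma \ref{lem:separation}, statement (i) of Theorem \ref{thm:noise} implies (ii). We prove that (iii) implies (i), and then that (ii) implies (iii).

\subsection{Proof that (iii) implies (i)}

Fix a host and let $\Gamma\preceq\Lambda$ be the submatrix of $H\Sigma H^T$ on the designated nodes. At each time, draw a common random vector $\Delta\sim\gamma_{\Lambda-\Gamma}$ and put $S_i=(HU)_i+\Delta_i$. Let $W'$ be the network that gives $V_i-\Delta_i$ to designated node $i$ and leaves the other outputs unchanged.

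If $U\sim\gamma_\Sigma$, then $S\sim\gamma_\Lambda$, and designated node $i$ receives $(HU)_i+(V_i-S_i)$. The residual $V_i-S_i$ is a function of $(S_i,Z_i)$ and is uncorrelated with $S_i$. Since $\E[U\mid S_i,Z_i]$ is linear in $S_i$, the residual is also uncorrelated with $U$. Theorem \ref{thm:network} therefore gives $\D(W_K,\mu,\Sigma)\subseteq\D(W',\mu,\Sigma)$. If all $h(Z_i)$ are finite, each node can compute $V_i$ from $Y_i+\Delta_i=S_i+Z_i$, and Lemma \ref{lem:slack} finishes the proof.

Now suppose that $h(Z_i)=-\infty$ for some nodes $i$, and write $V_i=\psi_i(S_i,Z_i)$. At these nodes replace $V_i$ by
\[
\hat\psi_i(\hat S_i,\,Y_i+\Delta_i-\hat S_i),\qquad \hat S_i=\sum_jH_{ij}\,q(U_j)+\Delta_i ,
\]
where $\hat\psi_i$ is bounded and Lipschitz and $q$ is a quantizer with finitely many values. Call the resulting network $\hat W$. Choosing first $\hat\psi_i$ and then $q$, we can make its output under $U\sim\gamma_\Sigma$ arbitrarily close in $L^2$ to that of $W'$. The linear fits then converge. By Theorem \ref{thm:network} and Lemma \ref{lem:regular}(c), it suffices to show that $\D(\hat W,\mu,\Sigma)\subseteq\D(W_Z,\mu,\Sigma)$ for every such $\hat W$.

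Suppose $j\ne i$, $H_{ij}\neq0$, and all nodes other than $j$ are silent. The link $U_j\mapsto H_{ij}U_j+Z_i$ then has infinite capacity at unit power, because $I(\xi;H_{ij}\xi+Z_i)=\infty$ when $h(Z_i)=-\infty$. Take a scheme for $\hat W$, bounded as in Lemma \ref{lem:regular}(a), and run $b$ copies in parallel on $W_Z$. After each step, give each such link $\lceil\ep b\rceil$ extra slots in which to convey the $b$ values $q(U_j)$. The error probability tends to zero as $b\to\infty$, and without errors the nodes can compute the outputs of $\hat W$. The extra slots cost $O(\ep)$ in distortion and in the input matrix. Lemma \ref{lem:slack} finishes the proof. \qed

\subsection{Proof that (ii) implies (iii)}

We construct a sequence of hosts. In each of them, sensors are forced to send a rotated Gaussian sequence to the designated nodes. Linear combinations of the replies are then observed behind a strong Gaussian mask, which leaves only their second-order statistics useful.

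\emph{Step 1: The host.} Fix a dense sequence $(v_l,w_l)$ in $\R^r\times\R^r$ and an integer $j\ge1$. Let $X=(X_1,\dots,X_r)\sim\gamma_\Lambda$, and let $X_0$ be $\mathbf 1^T\Lambda^{-1}X+\xi$ scaled to unit variance. The correlation of $X_0$ with each $X_i$ lies in $(0,1)$. Let $(X_*,X_{**})$ be an independent standard Gaussian pair with correlation $1/2$. In this proof these variables are part of the Gaussian noise of the host.

For each $a\in\{0,1,\dots,r,*,**\}$, a \emph{sensor} node receives $X_a$ and transmits $U_a$. Designated node $i$ receives $Y_i=U_i+Z_i$ and transmits $V_i$. A \emph{probe} consists of an observation $\Omega$, a target $\tau$ of variance $s^2$, and a number $c$. We use the following probes, each with its own noise $\xi$:
\[
\begin{array}{llll}
1\le i\le r:&\Omega=U_0+U_i/\sqrt{\Lambda_{ii}}+\xi,&\tau=X_0+X_i/\sqrt{\Lambda_{ii}},&c=s^2/(1+s^2);\\[2pt]
\text{one probe}:&\Omega=U_*+U_{**}+\xi,&\tau=X_*+X_{**},&c=s^2/(1+s^2);\\[2pt]
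1\le l\le j:&\Omega=v_l^TV+jU_*+\xi/j,&\tau=(v_l-w_l)^TX+jX_*,&c=w_l^T\Lambda w_l+v_l^TKv_l+j^{-2}.
\end{array}
\]
Each probe has four nodes of its own:
\begin{itemize}
\item a node that receives $\Omega$;
\item a source node that receives nothing, observes an independent standard Gaussian source $M$, and transmits $U'$;
\item a helper that receives $Y'=LU'+\Theta$, where $\Theta=\ep\tau+\xi'$;
\item a destination for $M$, which receives without noise the sum of the inputs of the first and third nodes.
\end{itemize}
The parameters $\ep,L>0$ are chosen in Step 3.

\emph{Step 2: A scheme for $W_K$.} Sensors $0,\dots,r$ forward their outputs with delay one, and sensors $*,**$ with delay two. The designated nodes forward their outputs with delay one, and $U'=M$. Each node that receives an $\Omega$ can then form, by time $t+2$, a linear estimate $\hat\tau[t]$ of $\tau[t]$ with mean square error $c$. For the last $j$ probes this estimate is $\Omega[t+2]$ itself.

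At time $t+3$ that node sends $-\ep\hat\tau[t]$ and the helper sends $Y'[t]$. The destination obtains $LM[t]$ plus independent noise of variance $1+\ep^2c$. As $n\to\infty$ it attains the distortion
\begin{equation}\label{eq:nominal}
D=\frac{1+\ep^2c}{L^2+1+\ep^2c}.
\end{equation}

Let $\Sigma_0$ be the steady-state input covariance of this scheme. Its submatrix on the sensors and source nodes is nonsingular. Obtain $\Sigma\succ0$ by adding $1$ to every other diagonal entry of $\Sigma_0$. We then have a host of level $\Lambda$, and the tuple \eqref{eq:nominal} lies in $\D(W_K,\gamma_I,\Sigma)$ by Lemma \ref{lem:slack}. By (ii) and Lemma \ref{lem:separation}, it also lies in $\D(W_Z,\gamma_I,\Sigma)$.

From the constraint $\Sigma$ we use only the individual power bounds
\[
\|U_a\|_n^2\le\Var X_a,\qquad \|U'\|_n^2\le1,\qquad \|V_i\|_n^2\le\Lambda_{ii}+K_{ii}+1 .
\]
Here and below, the signals denote whole blocks.

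\emph{Step 3: Every target can be estimated.} Given $\theta>0$, choose $\ep$ and $L$ so that $\ep^2s^2\le2\theta$ and $s^2/L^2\le\theta/2$ for all probes. Put $\delta=\theta\ep^2/4$. Take a scheme for $W_Z$, of some length $n$, whose distortions are at most $e^{2\delta}$ times \eqref{eq:nominal}.

For each probe, the destination sees a function of $(\Omega,Y')$, and $M$ is independent of $(\Omega,\Theta)$. The Gaussian rate-distortion bound gives
\[
n\big(\tfrac12\log\tfrac1D-\delta\big)\le I(M;\Omega,Y')=h(Y'|\Omega)-h(\Theta|\Omega)\le\tfrac n2\log(L^2+1+\ep^2s^2)-I(\tau;\Theta|\Omega).
\]
Substituting \eqref{eq:nominal}, we obtain
\[
\tfrac1nI(\tau;\Theta|\Omega)\le\tfrac12\ep^2c+\tfrac12\ep^2s^2/L^2+\delta\le\tfrac12\ep^2(c+\theta).
\]
The I-MMSE relation \cite{GSV} states that $I(\tau;\Theta|\Omega)=\frac12\int_0^{\ep^2}\mmse(\tau\mid\Omega,\sqrt u\,\tau+\xi')\,du$, and the integrand is nonincreasing. Hence $\hat\tau=\E[\tau\mid\Omega,\Theta]$ satisfies
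\begin{equation}\label{eq:estimate}
\|\tau-\hat\tau\|_n^2\le c+\theta .
\end{equation}
For any function $\zeta$ of the sensor outputs and $Z$, the pair $(\zeta,\Omega)$ is independent of $\Theta$ given $\tau$. Therefore
\begin{equation}\label{eq:side}
I(\zeta;\Omega,\Theta)\le I(\zeta;\Omega)+I(\tau;\Theta)\le I(\zeta;\Omega)+n\theta .
\end{equation}

\emph{Step 4: The sensors are nearly linear.} For the first $r+1$ probes, \eqref{eq:estimate} and \eqref{eq:side} give
\[
\tfrac1nI(\tau;\Omega)\ge\tfrac12\log\frac{s^2}{c+\theta}-\theta,
\]
and $s^2/c=1+s^2$. Each $U_a$ is a function of the block $X_a$, so Lemma \ref{lem:rigid} applies. The rotations it gives for $i=1,\dots,r$ all approximate the same $U_0$. They are thus close to one another in normalized Frobenius norm, and we may use a single one. Choosing $\theta=\theta_j\le1/j$ small enough, we obtain orthogonal matrices $Q,Q_*$ with
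\begin{equation}\label{eq:linear}
\|U_i-QX_i\|_n\le j^{-3}\quad(1\le i\le r),\qquad \|U_*-Q_*X_*\|_n\le j^{-3}.
\end{equation}

\emph{Step 5: The mask.} Put $S=QX$ and $\tilde V=QQ_*^TV$. The rows of $S$ are i.i.d.\ with law $\gamma_\Lambda$, and $S$ is independent of $Z$. Fix $l$, let $j\ge l$, and write $(v,w)=(v_l,w_l)$. For the corresponding probe put $B_l=QQ_*^T(\Omega-Q_*\hat\tau)$. Substitution gives
\[
B_l-(\tilde V-S)v-Sw=QQ_*^T\big(j(U_*-Q_*X_*)+\xi/j\big)+Q(\tau-\hat\tau).
\]
By \eqref{eq:estimate} and \eqref{eq:linear},
\begin{equation}\label{eq:quad}
\limsup_{j\to\infty}\|(\tilde V-S)v+Sw-B_l\|_n^2\le w^T\Lambda w+v^TKv .
\end{equation}

We next show that $B_l$ says almost nothing about $(S,Z)$. The block $V$ is a function of $(X,Z)$, and $\|Vv\|_n^2\le C$ with $C$ independent of $j$. Hence
\[
I(X,Z;\Omega)=h(\Omega)-h(jU_*+\xi/j),\qquad h(\Omega)\le\tfrac n2\log\big(2\pi e(j^2+j^{-2}+C)\big).
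\]
By \eqref{eq:linear}, $Q_*^T(U_*+\xi/j^2)$ estimates $X_*$ with error at most $j^{-2}+j^{-3}$ in the norm $\|\cdot\|_n$. The rate-distortion bound then gives
\[
h(jU_*+\xi/j)=I(X_*;jU_*+\xi/j)+\tfrac n2\log\frac{2\pi e}{j^2}\ge\tfrac n2\log\frac{2\pi e\,j^2}{(1+1/j)^2}.
\]
Since $B_l$ is a function of $(\Omega,\Theta)$, these bounds and \eqref{eq:side} yield
\begin{equation}\label{eq:blind}
\tfrac1nI(S,Z;B_l)\to0\qquad(j\to\infty).
\end{equation}

\emph{Step 6: Passage to a single letter.} Let $T$ be an independent uniform time index. For each $l$, the second moments of $\tilde V[T]$ and $B_l[T]$ are bounded in $j$, by the power bounds and \eqref{eq:quad}. Along a diagonal subsequence,
\[
(S[T],Z[T],\tilde V[T],B_1[T],B_2[T],\dots)
\]
converges in law to some $(\bar S,\bar Z,\bar V,\bar B_1,\bar B_2,\dots)$. The law of $(S[T],Z[T])$ does not depend on $j$ and is the law in (iii). Put $\psi=\E[\bar V\mid\bar S,\bar Z]$. We show that $\psi$ satisfies (iii).

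The rows of $(S,Z)$ are i.i.d., so $I(S[T],Z[T];B_l[T])\le\frac1nI(S,Z;B_l)$. Relative entropy is lower semicontinuous under weak convergence, so \eqref{eq:blind} makes $\bar B_l$ independent of $(\bar S,\bar Z)$. Apply Fatou's lemma to \eqref{eq:quad}, and then Jensen's inequality conditionally on $(\bar S,\bar Z)$. This gives
\[
\Var\big(v^T(\psi-\bar S)+w^T\bar S\big)\le w^T\Lambda w+v^TKv
\]
for each $(v,w)=(v_l,w_l)$, and by density for all $(v,w)$. The terms quadratic in $w$ cancel, so the term linear in $w$ must vanish. Thus $\E[(\psi-\bar S)\bar S^T]=0$ and $\Cov(\psi-\bar S)\preceq K$.

It remains to check the arguments of $\psi_i$. The column $\tilde V_i$ is a function of $Y_i$, and so of the columns $S_i$ and $Z_i$. Since the rows of $(S,Z)$ are i.i.d., $\E[\tilde V_i[T]\mid S[T],Z[T]]$ is a function of $(S_i[T],Z_i[T])$ alone. These functions are bounded in $L^2$ of the fixed law of $(\bar S,\bar Z)$. Testing against bounded continuous functions shows that they converge weakly in that space to $\psi_i$. Closed subspaces are weakly closed, so $\psi_i$ is a function of $(\bar S_i,\bar Z_i)$.

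Finally, suppose that $h(\bar Z_i)>-\infty$. Since $U_i$ is a function of $S_i$,
\[
I\big(S_i[T];Y_i[T],\tilde V_i[T]\big)\le\tfrac1nI(S_i;Y_i)\le h(Y_i[T])-h(\bar Z_i).
\]
By \eqref{eq:linear}, $Y_i[T]-S_i[T]-Z_i[T]\to0$ in $L^2$. Write $h(Y)=\frac12\log2\pi+\frac12\E Y^2-D(P_Y\|\gamma_1)$. Lower semicontinuity of relative entropy gives $\limsup h(Y_i[T])\le h(\bar S_i+\bar Z_i)$, and a second application gives
\[
I(\bar S_i;\bar S_i+\bar Z_i,\bar V_i)\le I(\bar S_i;\bar S_i+\bar Z_i)<\infty .
\]
Hence $\bar V_i$ and $\bar S_i$ are conditionally independent given $\bar S_i+\bar Z_i$. It follows that $\psi_i=\E[\bar V_i\mid\bar S_i,\bar Z_i]=\E[\bar V_i\mid\bar S_i+\bar Z_i]$, which completes the proof of Theorem \ref{thm:noise}. \qed

\subsection{Proof of Corollary \ref{cor:threshold}}

The residuals $V_i-S_i$ are independent, so (iii) splits into $r$ scalar conditions. If $h(Z)=-\infty$, take $V=S$. Otherwise let $Y=S+Z$ have density $p$. Differentiating the Gaussian convolution gives $\E[S|Y]=-Pp'(Y)/p(Y)$. If $V$ is a function of $Y$ with $\E[VS]=P$, the Cauchy--Schwarz inequality gives
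\[
P^2=\Cov\big(V,\E[S|Y]\big)^2\le P^2J(Y)\Var V,
\]
with equality for a multiple of $\E[S|Y]$. As $\Var(V-S)=\Var V-P$, the minimum residual variance is $1/J(Y)-P$.

The Cram\'er--Rao inequality gives $1/J(Y)\le P+\Var Z$, with equality only if $Y$, and hence $Z$, is Gaussian. Also $\nu^*(Z,P)\ge\E\Var(S|Y)=\E\Var(Z|Y)$. The last quantity tends to $\Var Z$ as $P\to\infty$, by continuity of the MMSE at zero signal-to-noise ratio \cite{GWSV}. \qed

\section{Conclusion}
\label{sec:conclusion}

Gaussian models are the worst case in a stronger sense than equality of covariances suggests. A code for Gaussian sources provides a Gaussian network on which any source can be sent, and any memoryless network is at least as good as its linear Gaussian fit. For additive noise, processing one output at a time at each receiver gives every comparison that holds in all networks, provided the noise entropies are finite.

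Two limits should be noted. Formula \eqref{eq:exact} is a reduction, and we do not compute the single-hop regions on its right side. The converse in Theorem \ref{thm:noise} ranges over all hosts, and ours use correlated Gaussian noise and some noiseless links. A particular small network may gain more from non-Gaussian noise, as a single link does. Finding the corresponding threshold for the two-user interference channel is a natural next problem.

\appendices

\section{Proof of Lemma \ref{lem:rotation}}

Passing to coordinates on the range of $\Sigma$, assume that $\Sigma\succ0$. Put $U=O^T\tilde U$ and $\hat\Sigma=\tilde U^T\tilde U/b$. By the polar decomposition, $U=\sqrt b\,F\hat\Sigma^{1/2}$, where $F$ is a uniform orthonormal $p$-frame in $\R^b$, independent of $\hat\Sigma$.

Any fixed number of rows of $\sqrt b\,F$ converge jointly in total variation to independent standard Gaussian rows \cite{DEL}. Also, the total variation distance between $\gamma_{\hat\Sigma}$ and $\gamma_\Sigma$ tends to zero in probability. Hence the distance $\eta_b$ between two groups of $U$ and two independent copies of $U^\circ$ tends to zero. This proves (a), since the groups are exchangeable.

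The bound $\eta_b$ also holds when the outputs of the two groups are included. Let $\varphi$ be a function of one input-output group with $|\varphi|\le c$. The average of $\varphi$ over the groups then differs from $\E\varphi(U^\circ,Y^\circ)$ by $O(c^2(\eta_b+1/b))$ in mean square. Choose $\kappa=\kappa_b\to\infty$ with $\kappa^4(\eta_b+1/b)\to0$, and apply this to sums of products of clipped entries. The Gram matrix of $([U]_\kappa,[Y]_\kappa)$, divided by $b$, thus converges in probability to the expected Gram matrix of $(U^\circ,Y^\circ)$ divided by $n$.

The clipping of $U$ can be removed, because $\|U-[U]_\kappa\|^2\le\|U\|^2-\|[U]_\kappa\|^2$ and both terms on the right, divided by $b$, tend to $\tr\Sigma$. Consequently $E=[Y]_\kappa-UH^T$ satisfies
\[
U^TE/b\to0,\qquad E^TE/b\to K\qquad\text{in probability}.
\]

Put $\Xi=OE=O[Y]_\kappa-\tilde UH^T$, and let $\Pi$ project onto the column space of $\tilde U$. With probability tending to one, $\hat\Sigma$ is invertible and $\|\Pi\Xi\|^2=\tr\big(E^TU(U^TU)^{-1}U^TE\big)$. Thus $\Pi\Xi=o_P(\sqrt b)$, and $C=\Xi^T(I-\Pi)\Xi$ satisfies $C/b\to K$ in probability.

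Condition on $\F_b$, and let $O'$ be an orthogonal matrix that fixes the columns of $\tilde U$. Replacing $O$ by $O'O$ preserves the law of $O$ and leaves $U$ unchanged. Hence $O'\Xi$ has the same conditional law as $\Xi$. Given $(\F_b,\Pi\Xi,C)$, the matrix $(I-\Pi)\Xi$ is therefore distributed as $F'C^{1/2}$, where $F'$ is a uniform orthonormal $q$-frame in the range of $I-\Pi$.

The polar factor of $(I-\Pi)G$ is such a frame, when $G$ is a $b\times q$ standard Gaussian matrix independent of $(\F_b,\Pi\Xi,C)$. On an extension of the probability space we may thus assume that $(I-\Pi)\Xi=F'C^{1/2}$ with this $F'$. Since $G^T(I-\Pi)G/b\to I$ in probability and $\E\|\Pi G\|^2\le pq$, we have $\sqrt b\,F'=G+o_P(\sqrt b)$. Taking $Z'=GK^{1/2}$ proves (b). \qed

\section{Proof of Lemma \ref{lem:slack}}

Run the scheme on many successive blocks, with independent realizations of the common randomness. Given these realizations, the distortions and the input matrix are averages of i.i.d.\ integrable terms. By the law of large numbers, some fixed sequence of realizations gives distortions at most $D_m+\ep$ and input matrix $\preceq\Sigma+2\ep I$.

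Repeat this deterministic scheme as needed, and append slots in which all inputs are zero. Let these form a fraction $\theta=O(\ep)$ of the total, with $(1-\theta)(\Sigma+2\ep I)\preceq\Sigma$. Reconstructing the extra source symbols by zero adds at most $\theta\,\E X_m^2$ to the $m$th distortion. \qed

\section{Proof of Lemma \ref{lem:regular}}

(a) First clip the reconstructions at a high level, which changes them little in $L^2$. Then clip all inputs at $\kappa$. Let $B$ be the largest input magnitude in the original run. The two runs can be coupled to agree on $\{B\le\kappa\}$. Since $\Pr(B>\kappa)\to0$ and the reconstructions are bounded, the distortions converge. If the input matrix is finite, then $\E[(B^2+\kappa^2)\mathbf 1\{B>\kappa\}]\to0$, so the input matrix converges too.

(b) Replace the maps in reverse order: first the decoders, then the encoders at time $n$, then those at time $n-1$, and so on. (A similar backward replacement appears in \cite{Wyd}.) When time $t$ is reached, the arguments of its encoders still have their original law. With the sources, the noise and the past held fixed, all later signals are Lipschitz functions of $U[t]$, because the network is linear and the later maps are already Lipschitz.

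Bounded Lipschitz functions are dense in $L^2$ of any law on a Euclidean space. We can therefore replace each encoder at time $t$ by such a function of the same arguments, changing all inputs and reconstructions arbitrarily little in $L^2$. After finitely many steps we have the desired maps. Repetition and silent slots, as in Lemma \ref{lem:slack}, restore the input constraint and preserve the Lipschitz property.

(c) Fix a scheme as in (b), and write the noise as $K^{1/2}\xi$. Its inputs and reconstructions are bounded and depend continuously on $(H,K^{1/2})$. Dominated convergence and Lemma \ref{lem:slack} give the claim. \qed

\section{Proof of Lemma \ref{lem:separation}}

Suppose that $R$ is achievable. Quantize each source block at rate $R_m$, with distortion $e^{-2R_m}+o(1)$ and reproduction points of norm at most $2\sqrt n$. Add an independent uniform common key to each index, modulo the number of messages, and send the results with the channel code. The messages are uniform and independent of the sources, so decoding errors contribute $o(1)$ to the distortions. Lemma \ref{lem:slack} removes the keys.

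Conversely, take a scheme of length $n$ with distortions close to $e^{-2R_m}$. The rate-distortion bound shows that $I(X_m^n;\hat X_m^n)/n$ is at least $R_m$, up to an arbitrarily small loss. Run the scheme many times, replacing its sources by codewords from independent i.i.d.\ standard Gaussian codebooks. Averaged over the other codebooks, each destination sees a memoryless channel on blocks of length $n$. Random coding thus gives vanishing error probability at all rates below these mutual informations.

For each message tuple, the input matrix given the codebooks is an average of i.i.d.\ integrable terms, and converges in $L^1$ to that of the scheme. The same is then true of its average over messages. Some choice of codebooks therefore has small error probability and input matrix $\preceq\Sigma+\ep I$. Silent slots restore the constraint at a loss of $O(\ep)$ in rate. \qed

\section{Proof of Lemma \ref{lem:rigid}}

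Constants in this proof depend only on $\rho$. Expand $f=\sum_lf_l$ and $f'=\sum_lf'_l$ by Hermite degree in $L^2(\gamma_I;\R^n)$, with $f_1(x)=Ax$ and $f_1'(x)=A'x$. Put $e=\sum_{l\ne1}(\|f_l\|^2+\|f'_l\|^2)$ and $C=\Cov(U+U')$. Mehler's formula gives
\begin{equation}\label{eq:trace}
\tr C=\sum_{l\ge1}\big(\|f_l\|^2+\|f'_l\|^2+2\rho^l\langle f_l,f'_l\rangle\big)\le ns^2-\rho\|A-A'\|^2-\rho(1-\rho)e .
\end{equation}

The hypothesis and the Gaussian maximum-entropy bound imply $\frac1n\log\det(I+C)\ge\log(1+s^2)-2\delta$. Define
\[
\phi(\lambda)=\log(1+s^2)+\frac{\lambda-s^2}{1+s^2}-\log(1+\lambda)\ge0 .
\]
If $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $C$, then
\[
\frac1n\sum_i\phi(\lambda_i)+\frac{s^2-\frac1n\tr C}{1+s^2}\le2\delta .
\]
Both terms on the left are nonnegative. The bound on the second, with \eqref{eq:trace}, gives $e+\|A-A'\|^2=O(\delta n)$.

The function $\phi$ vanishes only at $s^2$, has positive second derivative there, and grows linearly at infinity. Hence $(\sqrt\lambda-s)^2=O(\phi(\lambda))$ on $[0,\infty)$. The bound on the first term thus gives $\|C^{1/2}-sI\|^2=O(\delta n)$. By the Cauchy--Schwarz inequality, $\|C-s^2I\|_1=O(\sqrt\delta\,n)$, where $\|\cdot\|_1$ is the trace norm.

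We have also shown that $\|U+U'-A(X+X')\|_n=O(\sqrt\delta)$. The two vectors in this difference have bounded norms $\|\cdot\|_n$, so their covariances satisfy $\|C-s^2AA^T\|_1=O(\sqrt\delta\,n)$. It follows that $\|AA^T-I\|_1=O(\sqrt\delta\,n)$.

Each singular value $\alpha$ of $A$ satisfies $(\alpha-1)^2\le|\alpha^2-1|$. An orthogonal polar factor $Q$ of $A$ therefore has $\|A-Q\|^2=O(\sqrt\delta\,n)$. Together with $e+\|A-A'\|^2=O(\delta n)$, this proves the lemma. \qed

\end{document}
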